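\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\cL{\mathcal L}\def\A{\mathcal A}\def\C{\mathcal C}\def\G{\mathcal G}
\def\T{\mathcal T}\def\cS{\mathcal S}\def\cN{\mathcal N}\def\cU{\mathcal U}
\def\fA{\mathfrak A}\def\fC{\mathfrak C}\def\e{\varepsilon}

\begin{document}
\title{A directed geodesic has many false starts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B23 and 28A78}

\begin{abstract}
Let $\Pi$ be the geodesic from $(0,0)$ to $(0,1)$ in the directed landscape, and let $\eta_t$ be its increment process on $[t,t+1/2]$. Tassopoulos and Sarkar proved that $\eta_0$ is singular to $\eta_t$ for each fixed $t>0$. We find the sharp form of this statement for all times at once. There is an exponent $\beta\in(0,2/3]$ such that some almost sure property of $\eta_0$ holds only on a set of times of Hausdorff dimension $1-\beta$, and no property does better. Moreover, singularity fails at a random positive time. We also show that the interior increments of geodesics from all initial conditions have equivalent laws, and that the start of a geodesic from Brownian initial data is special exactly when the diffusivity differs from $2$.
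\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Kardar--Parisi--Zhang (KPZ) universality class \cite{KPZ} contains many planar growth models and random metrics. Their common scaling limit is believed, and in several cases known, to be the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. This is a random continuous function $\cL$ on $\R^4_\uparrow=\{(x,s;y,t):s<t\}$. It is independent over disjoint time intervals and satisfies
\[
\cL(x,r;y,t)=\max_{z\in\R}\big(\cL(x,r;z,s)+\cL(z,s;y,t)\big),\qquad r<s<t.
\]
A continuous path $\pi$ is a \emph{geodesic} if this maximum is attained at $z=\pi(s)$ whenever $x=\pi(r)$ and $y=\pi(t)$. Two fixed points are almost surely joined by exactly one geodesic. Let $\Pi$ be the one from $(0,0)$ to $(0,1)$, and for $t\in[0,1/2)$ put
\begin{equation}\label{eq:eta}
\eta_t(s)=\Pi(t+s)-\Pi(t),\qquad s\in[0,1/2].
\end{equation}

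Tassopoulos and Sarkar \cite{TS} recently settled Conjecture 14.5 of \cite{DOV}. They showed that the laws of $\eta_t$, $t>0$, are equivalent to each other and singular to the law of $\eta_0$. By Fubini's theorem, some almost sure property of $\eta_0$ therefore fails for $\eta_t$ at Lebesgue almost every $t$. The natural strengthening would be a property that fails at \emph{every} $t>0$. We show that there is no such property, and we find how small the set of false starts can be made. For a Borel set $A$ of paths on $[0,1/2]$, let
\[
\T_A=\{t\in(0,1/2):\eta_t\in A\}.
\]

\begin{theorem}\label{thm:main}
There is a constant $\beta\in(0,2/3]$ with the following properties, where $\dim$ denotes Hausdorff dimension.
\begin{enumerate}
\item[(i)] There is a Borel set $A$ such that, almost surely, $\eta_0\in A$ and $\dim\T_A=1-\beta$.
\item[(ii)] For every Borel set $A$, almost surely on the event $\{\eta_0\in A\}$,
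\[
\dim\big(\T_A\cap(0,\e)\big)\ge1-\beta\qquad\text{for all }\e>0.
\]
\item[(iii)] For every $\e\in(0,1/4]$ there is a random time $T\in(0,\e]$, on an enlarged probability space, such that the laws of $\eta_T$ and $\eta_0$ are mutually absolutely continuous and within $\e$ in total variation.
\end{enumerate}
\end{theorem}

The constant $\beta$ measures how fast absolute continuity degenerates near the starting point. It is defined in \eqref{eq:beta} as the growth exponent, as $t\downarrow0$, of the likelihood ratio on $[t,1]$ between a geodesic started at time $0$ and a stationary geodesic. We do not determine its numerical value, nor whether the two laws in (iii) can be made equal.

Our second result extends the theorem of \cite{TS} to other initial data. An \emph{initial condition} is an upper semicontinuous function $V:\R\to[-\infty,\infty)$, finite somewhere, with $V(x)\le C(1+|x|)$ for some $C$. It may be random, and is then independent of $\cL$. Let $\Pi^V$ be the geodesic to $(0,1)$ from the maximiser of $V+\cL(\cdot,0;0,1)$ at time $0$, and define $\eta^V_t$ from $\Pi^V$ as in \eqref{eq:eta}. For $0\le a<\infty$ let $V_a$ be a two-sided Brownian motion with $\E V_a(x)^2=a|x|$, so that $V_0$ is flat. Let $V_\infty$ be the narrow wedge, equal to $0$ at the origin and $-\infty$ elsewhere, so that $\Pi^{V_\infty}=\Pi$.

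\begin{theorem}\label{thm:data}
\leavevmode
\begin{enumerate}
\item[(i)] The laws of $\eta^V_t$, over all initial conditions $V$ and all $t\in(0,1/2)$, are mutually absolutely continuous.
\item[(ii)] The laws of $\eta_0^{V_a}$, $a\in[0,\infty]$, are pairwise singular. The one with $a=2$ is equivalent to the laws in (i).
\end{enumerate}
\end{theorem}

Thus the starting point is special precisely when $a\ne2$. The case $V=V_\infty$, $a=\infty$ is the theorem of \cite{TS}, which our proofs do not use. Part (ii) rests on Theorem \ref{thm:tail}, which gives the exact cubic tail rate of the limiting rescaled increment for every $a$. At an interior point the rate is $1/2$; the bound in \cite{TS} is that it is at least $5/12$.

We take three ideas from \cite{TS}: tilting boundary data by a bump, averaging over geometric scales, and separating local limits by their tails with the help of \cite{DDV}. The interior local limit was constructed by Dauvergne, Sarkar and Vir\'ag \cite{DSV}. We represent all the local limits as competition interfaces in the sense of Rahman and Vir\'ag \cite{RV}. This uses the duality between geodesics and interfaces, found on the lattice in \cite{BCS,Pim} and carried to the landscape by Bhatia \cite{Bh}. Martin, Sly and Zhang \cite{MSZ} use a similar viewpoint for the environment along a lattice geodesic. A different set of exceptional times on a geodesic is studied in \cite{Bh2}. For questions like Theorem \ref{thm:main}(iii) about Brownian motion, and their link to potential theory, see Pitman and Tang \cite{PT}.

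\subsection{Notation}
Let $\C_0[0,\ell]$ and $\Omega=\C_0[0,\infty)$ be the spaces of continuous paths vanishing at $0$. Define the shifts and the zoom
\[
\Phi_t\omega(s)=\omega(t+s)-\omega(t),\qquad \Theta\omega(s)=2^{2/3}\omega(s/2),
\]
so that $\Theta\Phi_t=\Phi_{2t}\Theta$. The same symbols denote push-forwards of measures. The $\sigma$-algebra generated by the increments within $[s,t]$ is $\G[s,t]$, and we identify $\G[0,\ell]$ with the Borel sets of $\C_0[0,\ell]$. We write $\ll$ and $\sim$ for absolute continuity and equivalence of measures, or of the laws of random variables.

A Brownian motion has \emph{rate} $a$ if its variance at $x$ is $a|x|$. For $h:\R\to\R$, put $\|h\|=\sup_x|h(x)|/(1+|x|)$. Positive constants $c,C$ may change from line to line.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects known results and defines the local limits. Sections \ref{sec:ac} and \ref{sec:sing} prove Theorem \ref{thm:data}, together with a quantitative form of singularity. Section \ref{sec:beta} defines $\beta$ and bounds it. Theorem \ref{thm:main} is proved in Section \ref{sec:dim}. The Appendix contains a concentration estimate and a derivation of the form of duality that we use.

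\section{Preliminaries}\label{sec:prelim}
Write $\widehat\cL(x,s;y,t)=\cL(x,s;y,t)+(x-y)^2/(t-s)$. The law of $\cL$ is invariant under translations, reflection of space, reversal of time and the scalings $q^{-1}\cL(q^2x,q^3s;q^2y,q^3t)$. The law of $\widehat\cL$ is also invariant under the shears $(x,t)\mapsto(x+ct,t)$. See \cite[Lemma 10.2]{DOV} and \cite[Proposition 1.23]{DV}. By \cite[Corollary 10.7]{DOV},
\begin{equation}\label{eq:shape}
\fC:=\sup_{x,y\in\R,\ 0<s\le1}\frac{|\widehat\cL(x,0;y,s)|}{1+|x|+|y|}
\quad\text{satisfies}\quad \PP(\fC>m)\le Ce^{-cm^{3/2}}.
\end{equation}
The same tail bound holds for the H\"older-$1/4$ constant of $\widehat\cL$ on a fixed compact subset of $\R^4_\uparrow$ \cite[Proposition 10.5]{DOV}.

For fixed $y$, the process $\A=\widehat\cL(\cdot,0;y,1)$ is the stationary Airy$_2$ process. As $m\to\infty$ it satisfies
\begin{equation}\label{eq:airy}
\PP(\A(0)<-m)\le Ce^{-cm^3},\qquad
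\PP\big(\max_{[0,1]}\A>m\big)\le e^{-(4/3-o(1))m^{3/2}},
\end{equation}
see \cite{Dau} and \cite[Proposition 3.9]{DDV}. For $u,\e,K>0$, as $r\to\infty$,
\begin{equation}\label{eq:tent}
\PP\Big(\sup_{|x|\le K}\big|r^{-2}\A(rx)-(u-|x|)_+^2\big|<\e\Big)\ge e^{-\frac43u^3r^3-o(r^3)}.
\end{equation}
This is the large deviation lower bound of \cite[Theorem 1.1]{DDV} for the metric with density $u^2$ planted on $\{0\}\times[0,1]$. That metric has rate $\frac43u^3$, and its value at $(x,0;0,1)$ is $\sup_{0<\tau\le1}(u^2(1-\tau)-x^2/\tau)=(u-|x|)_+^2-x^2$.

A geodesic \emph{from $(f,s)$ to $(g,t)$} is one whose endpoints maximise $f(x)+\cL(x,s;y,t)+g(y)$. For fixed $f,g$ it is almost surely unique, provided the set of maximisers is almost surely nonempty and bounded \cite[Lemma 6.1]{DSV}.

\begin{lemma}[{\cite[Lemma 3.3]{DSV}}]\label{lem:overlap}
The following holds almost surely. Suppose $\gamma:[s,t]\to\R$ is the only geodesic between its endpoints, and $\gamma_n$ are geodesics whose endpoints converge to those of $\gamma$. Then on any compact subinterval of $(s,t)$ we have $\gamma_n=\gamma$ for all large $n$.
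\end{lemma}

We next recall the Busemann functions $W_t$ in direction $0$, normalised by $W_t(0)=0$; see \cite[Section 3]{RV} and \cite{BSS}. Each $W_t$ is a two-sided rate two Brownian motion determined by the landscape after time $t$. For $s<t$, up to an additive constant,
\begin{equation}\label{eq:bus}
W_s(x)=\max_y\big(\cL(x,s;y,t)+W_t(y)\big).
\end{equation}
From every point $(x,s)$ there is a semi-infinite geodesic with direction $0$, and the position of any such geodesic at time $t$ attains the maximum in \eqref{eq:bus}.

If $V+W_0$ has a unique maximiser $X$, let $\Gamma^V$ be a semi-infinite geodesic from $(X,0)$ with direction $0$. On $[0,\ell]$ it is the geodesic from $(V,0)$ to $(W_\ell,\ell)$. Write $\Gamma=\Gamma^{V_\infty}$. Then
\begin{equation}\label{eq:restart}
\Phi_t\Gamma\overset d=\Phi_0\Gamma^V\quad\text{when $V$ is an independent copy of }\cL(0,0;\cdot,t).
\end{equation}

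Now let $h$ be continuous with $\|h\|<\infty$, and let $\cL$ be an independent landscape. Put
\[
\Delta_h(y,s)=\max_{x\ge0}\big(h(x)+\cL(x,0;y,s)\big)-\max_{x\le0}\big(h(x)+\cL(x,0;y,s)\big).
\]
This is continuous and nondecreasing in $y$. Suppose that $0$ is almost surely not a local maximum of the sum of $h$ and an independent rate two Brownian motion. Then the zero set of $\Delta_h$ is almost surely the graph of a continuous function $I[h]$ on $(0,\infty)$, the \emph{competition interface} \cite[Section 4]{RV}. In particular
\begin{equation}\label{eq:sign}
I[h](s)\ge y\iff\Delta_h(y,s)\le0.
\end{equation}
The hypothesis holds for every $h$ below: up to an absolutely continuous change of law, each one vanishes at $0$ and is bounded below near $0$ by a Brownian motion.

The next statement is a form of Bhatia's duality \cite{Bh}. We need the coupling to include $W_0$, so we derive it from the lattice duality in the Appendix.

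\begin{theorem}\label{thm:dual}
One can couple $\cL$ with a directed landscape $\widetilde\cL$ on the time interval $[0,\infty)$, independent of $W_0$, so that the following holds almost surely for all rational $s>0$ and all $x,y'\in\R$. If $y$ maximises $\cL(x,0;\cdot,s)+W_s$ and $x'$ maximises $-W_0+\widetilde\cL(\cdot,0;y',s)$, then $(x-x')(y-y')\ge0$.
\end{theorem}

Take $V$ independent of this coupling, $x=X$ and $y=\Gamma^V(s)$. Let $h=W_0(X)-W_0(X+\cdot)$, and compute $\Delta_h$ in $\widetilde\cL$ translated by $X$, which is a landscape independent of $h$. By the theorem, $\Delta_h(\cdot,s)$ is nonpositive to the left of $\Gamma^V(s)-X$ and nonnegative to its right. Hence
\begin{equation}\label{eq:rep}
\Phi_0\Gamma^V=I\big[W_0(X)-W_0(X+\cdot)\big].
\end{equation}

Interfaces depend only locally on their data.

\begin{lemma}\label{lem:local}
Let $m\ge1$ and suppose $\|h\|,\|h'\|,\fC\le m$. Then $|I[h]|\le16m$ on $(0,1]$. If $h=h'$ on $[-32m,32m]$, then $I[h]=I[h']$ on $(0,1]$.
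\end{lemma}

\begin{proof}
Let $|y|\le16m$ and $s\le1$, and let $x$ maximise $h+\cL(\cdot,0;y,s)$. Comparison with the value at $y$ gives
\[
(x-y)^2\le m(4+2|x-y|+6|y|),
\]
which forces $|x-y|<16m$. The sign of $\Delta_h(y,s)$ is determined by the set of maximisers. So it is positive at $y=16m$ and negative at $y=-16m$. In between, the maximisers for $h$ and $h'$ lie in $[-32m,32m]$, and the second claim follows.
\end{proof}

We can now define the local limits. Let $U=(\mathbf B,B)$ be a standard two-sided Brownian motion in $\R^3\times\R$, and let $R=|\mathbf B|$, a two-sided Bessel-3 process. For $a\in[0,\infty]$ set
\[
h_a=\rho R+\sigma B,\qquad \rho=\sqrt{\frac4{a+2}},\quad \sigma=\sqrt{\frac{2a}{a+2}}.
\]
Since $\rho^2+\sigma^2=2$, the process $h_a$ dominates a rate two Brownian motion. For a compact interval $J$ with $0$ in its interior, let $h_a^J$ equal $h_a$ on $J$ and continue on both sides of $J$ as independent rate two Brownian motions. Rescale the time interval $[0,2^{-k}]$ to $[0,1]$, and use Lemma \ref{lem:local} with $m=k$ and the Borel--Cantelli lemma. This shows that almost surely
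\begin{equation}\label{eq:germ}
I[h_a](0+)=0,\qquad\text{and}\qquad I[h_a^J]=I[h_a]\ \text{ near time }0.
\end{equation}
Let $\mu_a$ and $\lambda_a$ be the laws on $\Omega$ of $I[h_a]$ and $I[h_a^{[-1,1]}]$. We abbreviate
\[
\mu=\mu_\infty,\qquad\nu=\mu_2,\qquad\lambda=\lambda_2.
\]
By \eqref{eq:rep}, $\mu$ is the law of $\Gamma$.

The rescaling
\begin{equation}\label{eq:rescale}
U\mapsto2^{1/3}U(2^{-2/3}\,\cdot),\qquad
\cL\mapsto2^{1/3}\cL(2^{-2/3}x,s/2;2^{-2/3}y,t/2)
\end{equation}
turns $I[h_a]$ into $\Theta I[h_a]$. For $j\in\Z$, apply it $j$ times, and let $\zeta_j$ record the increments of $U$ on the two intervals $\pm[2^{-2/3},1]$ and the landscape between times $1/2$ and $1$. The $\zeta_j$ are i.i.d., they determine $U$ and the landscape on $[0,\infty)$, and \eqref{eq:rescale} shifts them. Therefore $\Theta$ \emph{preserves each $\mu_a$ and is mixing}.

\section{Proof of absolute continuity}\label{sec:ac}
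In this section we prove the following statement, which contains all the equivalences in Theorem \ref{thm:data}.

\begin{theorem}\label{thm:ac}
On $\G[0,1/2]$ we have $\eta_0^{V_a}\sim\mu_a$ for $a\in(0,\infty]$, and $\eta_t^V\sim\nu$ for every initial condition $V$ and every $t\in(0,1/2)$.
\end{theorem}

A \emph{bump} is a nonnegative, compactly supported Lipschitz function. Call a random continuous $f:\R\to\R$ \emph{admissible of rate} $a\in(0,\infty)$ if
\begin{enumerate}
\item[(A1)] on every interval $[-b,b]$, the law of $f-f(0)$ is equivalent to that of $V_a$;
\item[(A2)] modulo additive constants, $f+\varphi\ll f$ for every bump $\varphi$.
\end{enumerate}
By the Cameron--Martin theorem, $V_a$ and $V_a(x)-x^2$ are admissible of rate $a$. For a fixed point $p$, the parabolic Airy processes $\cL(p;\cdot,t)$ and $\cL(\cdot,t;p)$ are admissible of rate $2$. Indeed, (A1) is \cite[Theorem 1.1]{Dau}. For (A2), adding a bump to the top line of the parabolic Airy line ensemble preserves the ordering of the lines. By the Brownian Gibbs property \cite{CH}, it therefore gives an ensemble with absolutely continuous law.

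The next lemma is a conditional version of the tilting argument in \cite{TS}.

\begin{lemma}\label{lem:tilt}
Let $f$ be admissible of rate $a$, and let $g$ be deterministic and continuous, with $f+g\to-\infty$ at $\pm\infty$ almost surely. Let $X$ maximise $f+g$, and let $X_b$ maximise $V_a+g$ over $[-b,b]$. Then the law of $X$ is equivalent to $\sum_{b=1}^\infty2^{-b}\,\PP(X_b\in\cdot\,,\,|X_b|<b)$.
\end{lemma}

\begin{proof}
The maximiser $X_b$ is almost surely unique, and by (A1) so is $X$. If $\PP(X\in N)>0$, choose $b$ with $\PP(X\in N,|X|<b)>0$. Then $\PP(X_b\in N,|X_b|<b)>0$ by (A1).

Conversely, suppose this last probability is positive. By (A1), for some $b'<b$ the maximiser of $f+g$ over $[-b,b]$ lies in $N\cap[-b',b']$ with positive probability. Take a bump with $\mathbf 1_{[-b',b']}\le\varphi\le\mathbf 1_{[-b,b]}$. On that event, the same point is the unique global maximiser of $f+n\varphi+g$ for all large $n$. Now (A2) gives $\PP(X\in N)>0$.
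\end{proof}

\begin{corollary}\label{cor:swap}
Let $f$, $g$ and the landscape on $[s,t]$ be independent, with $f$ admissible. Replacing $f$ by another admissible function of the same rate changes the law of the geodesic from $(f,s)$ to $(g,t)$ to an equivalent one, provided $f+\max_y(\cL(\cdot,s;y,t)+g(y))$ is continuous and tends to $-\infty$ for both choices. The same holds with the two ends exchanged.
\end{corollary}

\begin{proof}
Given $g$ and the landscape, the geodesic is a function of its starting point. By Lemma \ref{lem:tilt}, the conditional null sets of that point depend on $f$ only through its rate.
\end{proof}

In every application, the decay hypothesis follows from \eqref{eq:shape}.

\begin{proposition}\label{prop:equiv}
Let $a\in(0,\infty)$.
\begin{enumerate}
\item[(i)] If $V$ is admissible of rate $a$ and $V+W_0\to-\infty$, then $\Phi_0\Gamma^V\sim\lambda_a$ on all of $\Omega$.
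\item[(ii)] $\lambda_a\sim\mu_a$ on $\G[0,\ell]$ for every finite $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $0<j<j'$ and condition on $(R,B)$ on $[0,j]$. On $[j,j']$, the law of $R$ is equivalent to that of a Brownian motion $B_1$ started from $R(j)$, restricted to the event that it stays positive. The process $\rho B_1+\sigma B$ has rate two. Given this process, $B_1$ is a continuous function plus a Brownian motion of rate $\sigma^2/2>0$, so it stays positive with positive probability. Hence the increments of $h_a$ on $[j,j']$ are conditionally equivalent to those of a rate two Brownian motion. The negative axis is the same. It follows that all the $h_a^J$ have equivalent laws on $\R$, and are equivalent to $h_a$ on compact sets.

(i) Let $X_b$ maximise $V_a+W_0$ over $[-b,b]$. Almost surely $|X_b|<b$. Write $W_0$ as $\frac2{a+2}(V_a+W_0)$ plus an independent Brownian motion of rate $\sigma^2$. Given $X_b$, the drop of $V_a+W_0$ from its maximum consists of two independent Brownian meanders of rate $a+2$ \cite{Den}. A meander is equivalent to a Bessel-3 process \cite{Imh}. Thus, given $X_b$,
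\begin{equation}\label{eq:meander}
W_0(X_b)-W_0(X_b+\cdot)\sim h_a^J,\qquad J=[-b-X_b,\,b-X_b].
\end{equation}
We note for later use that \eqref{eq:meander} also holds for $a=0$. Apply Lemma \ref{lem:tilt} conditionally on $g=W_0$. With the first paragraph, it gives $W_0(X)-W_0(X+\cdot)\sim h_a^{[-1,1]}$. Now use \eqref{eq:rep}.

(ii) Scaling only changes $J$, so we may take $\ell=1$. Let $h,h'$ be $h_a,h_a^{[-1,1]}$ in either order, and suppose $\PP(I[h]\in E)>0$ with $E\in\G[0,1]$. Let $h^\flat$ be $h$ on $[-32m,32m]$, extended continuously by constants. By Lemma \ref{lem:local}, for large $m$ the event
\[
\{\|h^\flat\|<m,\ \fC\le m,\ I[h^\flat]\in E\}
\]
has positive probability. So does the same event for $h'$, by equivalence on compact sets. Outside $[-32m,32m]$, the process $h'$ is a nondegenerate Brownian motion plus an independent continuous function of sublinear growth. So, on that event, $\|h'\|\le m$ with positive conditional probability, and then $I[h']\in E$ by Lemma \ref{lem:local}.
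\end{proof}

\begin{corollary}\label{cor:basic}
\leavevmode
\begin{enumerate}
\item[(a)] $\Phi_t\mu\sim\lambda$ on all of $\Omega$, for every $t>0$.
\item[(b)] $\Phi_t\nu=\nu$ for all $t\ge0$, and $\mu\sim\nu$ on $\G[s,t]$ whenever $0<s<t$.
\item[(c)] If $\pi$ is the geodesic between fixed points $(x,s)$ and $(y,t)$, then $\Phi_s\pi\sim\mu$ on $\G[0,\ell]$ for every $\ell<t-s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{eq:restart} and Proposition \ref{prop:equiv}(i). By (a) and Proposition \ref{prop:equiv}(ii), the measure
\begin{equation}\label{eq:mubar}
\bar\mu=\int_0^1\Phi_t\mu\,dt
\end{equation}
is absolutely continuous with respect to $\nu$ on $\G[0,1]$. Since $\nu$ is mixing, for $E\in\G[0,\ell]$,
\[
2^{-k}\int_0^{2^k}\Phi_t\mu(E)\,dt=\bar\mu(\Theta^{-k}E)\longrightarrow\nu(E).
\]
Hence $\nu$ is shift invariant. The rest of (b) is the statement $\Phi_s\mu\sim\nu$ on $\G[0,t-s]$. For (c), use Corollary \ref{cor:swap} to replace the terminal data $\cL(\cdot,s+\ell;y,t)$ by $W_{s+\ell}$.
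\end{proof}

By mixing again, $\Theta^k\eta_t$ converges in law to $\nu$ for $t>0$. So $\nu$ is the interior local limit of \cite{DSV}.

One more lemma is needed for arbitrary initial data.

\begin{lemma}\label{lem:support}
Let $V$ be a fixed initial condition, let $g$ be continuous with $g(z)\le C-cz^2$, and let $s>0$. The geodesic from $(V,0)$ to $(g,s)$ ends in any given open interval $O$ with positive probability.
\end{lemma}

\begin{proof}
By scaling and translation, assume $s=1$ and $V(0)>-\infty$. Put $\cS=\cL(\cdot,0;\cdot,1)$. We use its coupling with the parabolic Airy line ensemble $\fA$; see \cite[Definition 8.1]{DOV} and \cite[Theorem 1.21]{DV}. In this coupling $\cS(0,\cdot)=\fA_1$, and for rational $x>0,y,z$,
\[
\cS(x,z)-\cS(x,y)=\lim_{k\to\infty}\big(\fA[x_k\to z]-\fA[x_k\to y]\big).
\]
Here $\fA[x_k\to z]$ is the last passage value from position $-\sqrt{k/(2x)}$ on line $k$ to position $z$ on the top line. The same formula expresses $\cS(-x,-\,\cdot)$ through the reflected ensemble. The averages of $\cS(x,y)+(x-y)^2$ over $y=-1,\dots,-N$ converge to a deterministic constant, by ergodicity of the Airy process. So these formulas recover $\cS$ from $\fA$.

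Take a nonzero bump $\varphi$ supported in $O$, add $n\varphi$ to $\fA_1$, and let $\cS_n$ be the sheet recovered in the same way. Then $\cS_n\ll\cS$. Last passage values to a point $y$ left of the support of $\varphi$ do not change. A path that joins the top line at $w$ and ends at $z$ gains $n\varphi(z)-n\varphi(w)\le n\varphi(z)$. The same applies to the reflected ensemble. Hence
\[
\cS_n(x,z)\le\cS(x,z)+n\varphi(z)\quad\text{for all }x,z,\qquad\text{with equality at }x=0.
\]
Almost surely, for large $n$ all maximisers of $V(x)+\cS_n(x,z)+g(z)$ therefore have $z\in O$. Absolute continuity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
For $a=\infty$ the first claim is Corollary \ref{cor:basic}(c). For $0<a<\infty$, the restriction of $\Pi^{V_a}$ to $[0,1/2]$ is the geodesic from $(V_a,0)$ to $(\cL(\cdot,1/2;0,1),1/2)$. By Corollary \ref{cor:swap} we may replace $V_a$ by $V_a(x)-x^2$, and then the terminal data by $W_{1/2}$. Proposition \ref{prop:equiv} now applies.

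For the second claim, condition on $V$. By Corollary \ref{cor:basic}(b,c), the increments of a geodesic between fixed points are equivalent to $\nu$ on every compact interior time interval. By Lemma \ref{lem:overlap}, on $[t,t+1/2]$ the path $\Pi^V$ agrees with the geodesic from $(q,0)$ to $(0,1)$ for some rational $q$. Hence $\eta^V_t\ll\nu$.

Conversely, let $E\in\G[0,1/2]$ with $\nu(E)>0$, and let $s=t/2$. Apply Lemma \ref{lem:overlap} to the geodesic from $(0,s)$ to $(0,1)$. For some $\e>0$, with positive probability every geodesic $\pi$ from $(-\e,\e)\times\{s\}$ to $(0,1)$ has $\Phi_t\pi\in E$. This event depends on the landscape after time $s$. Given that part of the landscape, $|\Pi^V(s)|<\e$ with positive probability, by Lemma \ref{lem:support} with $g=\cL(\cdot,s;0,1)$. So $\PP(\eta_t^V\in E)>0$.
\end{proof}

\section{Proof of singularity}\label{sec:sing}
The measures $\mu_a$ are distinguished by their tails.

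\begin{theorem}\label{thm:tail}
For every $a\in[0,\infty]$,
\[
\lim_{r\to\infty}-r^{-3}\log\mu_a\big(\omega(1)\ge r\big)=\kappa(a):=\frac{8(a+1)(a+2)}{3(3a+2)^2}.
\]
The function $\kappa$ is strictly decreasing, with $\kappa(0)=4/3$, $\kappa(2)=1/2$ and $\kappa(\infty)=8/27$.
\end{theorem}

For $a=\infty$, the law of $\omega(1)$ is given by the stationary KPZ scaling function, whose cubic decay was observed numerically in \cite{PS}.

\begin{proof}
Put $u=(a+2)/(3a+2)\in[1/3,1]$, which decreases strictly in $a$. Then $\sigma^2=(1-u)/u$ and $\kappa(a)=\frac23u(1+u)$. By \eqref{eq:sign}, we must estimate the probability of
\begin{equation}\label{eq:event}
\max_{x\le0}\Psi(x)\ge\max_{x\ge0}\Psi(x),\qquad \Psi(x)=h_a(x)+\A(x)-(x-r)^2,
\end{equation}
where $\A$ is an independent stationary Airy$_2$ process.

\emph{Upper bound.} Let $\langle\cdot\rangle$ denote the average over $[ur,r]$, or the value at $r$ if $u=1$. Let $M_n$ and $H_n$ be the maxima of $\A$ and $h_a$ over $[-n-1,-n]$. Since $h_a\ge\sigma B$, on \eqref{eq:event} some integer $n\ge0$ satisfies
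\[
M_n+H_n-\sigma\langle B\rangle\ge(r+n)^2-\tfrac13(1-u)^2r^2+\langle\A\rangle.
\]
By \eqref{eq:airy} and Jensen's inequality for $z\mapsto\exp(c(z_-)^3)$, we have $\PP(\langle\A\rangle<-r^{3/2})\le Ce^{-cr^{9/2}}$. So we may replace $\langle\A\rangle$ by $-r^{3/2}$. The three terms on the left are independent. With $\theta=2ur$,
\begin{align*}
\log\E e^{\theta M_n}&\le\theta^3/12+o(r^3)=\tfrac23u^3r^3+o(r^3),\\
\log\E e^{\theta H_n}&\le\theta^2(n+1)+C\theta\sqrt{n+1},\\
\log\E e^{-\theta\sigma\langle B\rangle}&=\tfrac23u(1-u)(1+2u)r^3.
\end{align*}
The first line follows from \eqref{eq:airy}, as $\sup_{m\ge0}(\theta m-\frac43m^{3/2})=\theta^3/12$. The second is Gaussian concentration: $H_n$ is the supremum of a centred Gaussian process with variance at most $2(n+1)$, and $\E H_n\le C\sqrt{n+1}$. The third uses $\operatorname{Var}\langle B\rangle=r(1+2u)/3$. In the exponential Markov inequality, the coefficient of $r^3$ is
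\[
\tfrac23u\big(-3+(1-u)^2+u^2+(1-u)(1+2u)\big)=-\kappa(a).
\]
Summing over $n$ gives the bound
\[
e^{-\kappa(a)r^3+o(r^3)}\sum_{n\ge0}\exp\big(\theta(\theta-2r)n-\theta n^2+C\theta\sqrt{n+1}\big).
\]
Since $\theta\le2r$, the sum is $e^{O(r)}$.

\emph{Lower bound.} Let $F(x)=(u-|x|)_+^2-(1-x)^2$, and $\varphi(x)=F(x\wedge1)-F(0)$ for $x\ge0$. Then $F-\varphi\le F(0)$ on $[0,\infty)$, and $F(-\e)\ge F(0)-4\e$ for $0<\e<1/3$. Fix such an $\e$ and a large $K$. Consider the four independent events
\begin{gather*}
\sup_{|x|\le K}|r^{-2}\A(rx)-(u-|x|)_+^2|<\e,\qquad
\sup_{0\le x\le K}|r^{-2}\sigma B(rx)+\varphi(x)|<\e,\\
\max_{[0,Kr]}\rho R\le\e r^2,\qquad h_a(-\e r)\ge8\e r^2.
\end{gather*}
Their costs at speed $r^3$ are at most $\frac43u^3$, $\frac23u(1-u)(1+2u)$, $0$ and $16\e$, in this order. The first is \eqref{eq:tent}. The second is Schilder's theorem with $\int\varphi'^2=\frac43(1-u)^2(1+2u)$; if $\sigma=0$ then $\varphi=0$ and the event is certain. The fourth holds because $h_a$ dominates a rate two Brownian motion. The costs add up to $\kappa(a)+16\e$.

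On the intersection of the four events,
\[
\Psi(-\e r)\ge r^2(F(0)+3\e)\ge\max_{[0,Kr]}\Psi,
\]
and the middle term exceeds $-r^2$. A union bound over unit intervals, using \eqref{eq:airy} and Gaussian tails, gives $\PP(\max_{x\ge Kr}\Psi\ge-r^2)\le Ce^{-cK^3r^3}$. This is negligible for large $K$. Let $\e\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
By Theorem \ref{thm:ac}, only singularity remains. Let $\Omega_a$ be the set of paths $\omega$ such that, for every integer $r$, the set $\{k:\Theta^k\omega(1)\ge r\}$ has density $\mu_a(\omega(1)\ge r)$. Membership depends only on $\omega$ near time $0$. Birkhoff's theorem gives $\mu_a(\Omega_a)=1$, and the sets $\Omega_a$ are disjoint by Theorem \ref{thm:tail}. So it suffices to show that $\eta_0^{V_a}\in\Omega_a$ almost surely. For $a>0$ this follows from Theorem \ref{thm:ac}.

For $a=0$, let $V^b$ be $0$ on $[-b,b]$ and $-\infty$ elsewhere. Then $\Pi^{V_0}=\Pi^{V^b}$ for all large $b$. By Corollary \ref{cor:swap}, $\Pi^{V^b}\sim\Gamma^{V^b}$ on $[0,1/2]$. Finally, $\Phi_0\Gamma^{V^b}\in\Omega_0$ almost surely by \eqref{eq:rep}, \eqref{eq:meander} and \eqref{eq:germ}.
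\end{proof}

For $\mu$ and $\nu$ we need a test whose error is polynomial in the smallest observed time.

\begin{proposition}\label{prop:test}
There are events $E_k\in\G[2^{-k},1]$ with $\nu(E_k)\le Ce^{-ck}$ such that $\mu$-almost surely $E_k$ occurs for all large $k$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:tail}, choose $r$ and $q$ with $\nu(\omega(1)\ge r)<q<\mu(\omega(1)\ge r+2)$. Let $E_k$ be the event that at least $qk$ indices $0\le j<k$ satisfy
\[
2^{2j/3}\big(\omega(2^{-j})-\omega(2^{-k})\big)\ge r+1.
\]
By Lemma \ref{lem:local}, under both measures $|\Theta^k\omega(1)|\le k$ except with probability $Ce^{-ck}$. In that case the left side is within $1$ of $\Theta^j\omega(1)$ for all but $O(\log k)$ indices. The claim for $\mu$ now follows from Birkhoff's theorem, and the claim for $\nu$ from Lemma \ref{lem:conc} in the Appendix.
\end{proof}

\section{Proof of the bounds on the exponent}\label{sec:beta}
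For $0<s<t$, let $Z[s,t]$ be the density of $\mu$ with respect to $\nu$ on $\G[s,t]$. It exists and is positive by Corollary \ref{cor:basic}(b). Write $Z_k=Z[2^{-k},1]$ and define
\begin{equation}\label{eq:beta}
\beta=\limsup_{k\to\infty}\frac{\log_2Z_k}{k}.
\end{equation}

\begin{theorem}\label{thm:beta}
The quantity $\beta$ is $\mu$-almost surely constant, and $0<\beta\le2/3$.
\end{theorem}

If $[s,t]\subset[s',t']$, then $Z[s,t]/Z[s',t']$ has mean one under $\mu$. Hence
\begin{equation}\label{eq:mono}
\mu\big(Z[s,t]>M\,Z[s',t']\big)\le1/M.
\end{equation}

\begin{proof}[Proof that $\beta$ is a positive constant]
Both measures are $\Theta$-invariant, so $Z_k\circ\Theta=Z[2^{-k-1},1/2]$. Compare this with $Z_{k+1}$ using \eqref{eq:mono} and the Borel--Cantelli lemma. We get $\beta\circ\Theta\le\beta$ almost surely under $\mu$. Since $\Theta$ preserves $\mu$ and is ergodic, $\beta$ is constant.

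With $E_k$ and $c$ from Proposition \ref{prop:test}, we have $\mu(E_k,\,Z_k\le e^{ck/2})\le Ce^{-ck/2}$. So $Z_k>e^{ck/2}$ for all large $k$, $\mu$-almost surely, and $\beta>0$.
\end{proof}

The next lemma lets us work at large times, where Corollary \ref{cor:basic}(a) is available. Let
\[
G_k^\alpha=\{Z[1,2^k]>2^{\alpha k}\},\qquad\text{so that}\qquad\nu(G_k^\alpha)\le2^{-\alpha k}.
\]

\begin{lemma}\label{lem:transfer}
Let $0<\alpha<\beta$. Let $H_k$ be events such that, $\mu$-almost surely, only finitely many of the events $G_k^\alpha\setminus H_k$ occur. Then $\mu$-almost surely $\Theta^k\omega\in H_k$ for infinitely many $k$.
\end{lemma}

\begin{proof}
For every $n$, Birkhoff's theorem bounds the upper density of $\{k:\Theta^k\omega\in G_k^\alpha\setminus H_k\}$ by $\mu(\bigcup_{j\ge n}(G_j^\alpha\setminus H_j))$. So this density is zero. It remains to show that
\[
\{k:\Theta^k\omega\in G^\alpha_k\}=\{k:Z_k>2^{\alpha k}\}
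\]
has positive upper density. Choose $\delta>0$ with $\alpha':=(\alpha+\delta)(1+\delta)<\beta$. By \eqref{eq:mono}, almost surely $Z_k\ge2^{-\delta k}\max_{1\le j\le k}Z_j$ for all large $k$. There are infinitely many $j$ with $Z_j>2^{\alpha'j}$. For each large such $j$, we get $Z_k>2^{\alpha k}$ whenever $j\le k\le(1+\delta)j$.
\end{proof}

The upper bound comes from cancelling the Bessel drift of $h_2=R+B$ by a shift of $B$. The cost of doing so is related to the persistence exponent for Brownian motion above a quenched Brownian wall, studied by Mallein and Mi{\l}o\'s \cite{MM}.

\begin{proof}[Proof that $\beta\le2/3$]
Fix $\alpha>\alpha'>2/3$. Write $G_k^\alpha=\Phi_1^{-1}G_k'$ with $G_k'\in\G[0,2^k]$. By stationarity, $\nu(G_k')\le2^{-\alpha k}$. We show that $\lambda$-almost surely only finitely many $G_k'$ occur. Since $\Phi_1\mu\ll\lambda$, Lemma \ref{lem:transfer} with $H_k=\emptyset$ then rules out $\alpha<\beta$.

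Let $\psi=0$ on $[-1,1]$, and let $\psi(\pm x)=\int_1^x dy/R(\pm y)$ for $x\ge1$. By the stochastic differential equation for $R$, the process $g=R+B-\psi$ has the law of $h_2^{[-1,1]}$. So $I[g]$ has law $\lambda$. Put $b_k=32k\,2^{2k/3}$. Let $\psi_k$ be $\psi$ on $[-b_k,b_k]$, extended continuously by constants, and let $g_k=R+B-\psi_k$.

Almost surely $R$, $B$ and $\psi$ are $O(\sqrt{|x|\log|x|})$ at infinity. After the time interval $[0,2^k]$ is rescaled to $[0,1]$, the norms of $g$ and $g_k$ are therefore $O(\sqrt k)$. By \eqref{eq:shape}, the constant $\fC$ of the rescaled landscape is eventually at most $k$. Lemma \ref{lem:local} with $m=k$ shows that almost surely
\begin{equation}\label{eq:agree}
I[g]=I[g_k]\ \text{ on }[0,2^k]\quad\text{for all large }k.
\end{equation}

Let $Q_k=\int\psi_k'^2=\int_{1\le|x|\le b_k}R(x)^{-2}dx$ and $\Lambda_k=\exp(Q_k/2-\int\psi_k'\,dB)$. The Cameron--Martin theorem, conditionally on $R$ and the landscape, gives $\E[\Lambda_k^{-1};\,I[g_k]\in G_k']=\nu(G_k')$. Hence
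\begin{equation}\label{eq:CM}
\PP\big(I[g_k]\in G_k',\ \Lambda_k\le2^{\alpha'k}\big)\le2^{-(\alpha-\alpha')k}.
\end{equation}
The processes $e^{-v/2}R(\pm e^v)$ are stationary and ergodic, and $\E R(1)^{-2}=1$. So $Q_k/\log b_k\to2$ almost surely. Given $R$, the integral $\int\psi_k'dB$ is a centred Gaussian with variance $Q_k=O(k)$, so it is almost surely $o(k)$. Thus $k^{-1}\log_2\Lambda_k\to2/3$. By \eqref{eq:CM}, the Borel--Cantelli lemma and \eqref{eq:agree}, we have $I[g]\in G'_k$ only finitely often.
\end{proof}

\section{Proof of the dimension formula}\label{sec:dim}
We prove Theorem \ref{thm:main} with the constant of Theorem \ref{thm:beta}, starting with the upper bound.

\begin{proposition}\label{prop:upper}
There is a Borel set $A$ such that, almost surely, $\eta_0\in A$ and $\dim\T_A\le1-\beta$.
\end{proposition}

\begin{proof}
We first build a test that tolerates a small error in the starting time. Fix $0<\alpha<\alpha'<\beta$. With $\bar\mu$ as in \eqref{eq:mubar}, let $F_k$ be the event that the density $d\bar\mu/d\nu$ on $\G[0,2^k]$ exceeds $2^{\alpha k}$. Then $\nu(F_k)\le2^{-\alpha k}$. Let
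\[
H_k=\big\{\omega:\operatorname{Leb}\{t\in[0,1]:\Phi_t\omega\in F_k\}\ge1/2\big\}\in\G[0,2^k+1].
\]
For $t\in(0,1]$, write $G_k^{\alpha'}=\Phi_t^{-1}G_{k,t}$ with $G_{k,t}\in\G[0,2^k]$. Then
\[
\bar\mu(G_{k,t}\setminus F_k)\le2^{\alpha k}\nu(G_{k,t})\le2^{-(\alpha'-\alpha)k}.
\]
By Corollary \ref{cor:basic}(a), $\Phi_t\mu\ll\bar\mu$ on all of $\Omega$. So for each $t$, $\mu$-almost surely only finitely many $k$ satisfy both $\omega\in G_k^{\alpha'}$ and $\Phi_t\omega\notin F_k$. By Fubini's theorem and bounded convergence in $t$, almost surely only finitely many of the events $G_k^{\alpha'}\setminus H_k$ occur. Lemma \ref{lem:transfer} shows that
\[
A_\alpha=\{\omega:\Theta^k\omega\in H_k\text{ for infinitely many }k\}\in\G[0,2]
\]
has $\mu$-measure one.

Now work under $\nu$. Suppose $\Theta^k\Phi_t\omega\in H_k$ for some $t\in[j2^{-k},(j+1)2^{-k}]$. Then the set of $s\in[j,j+2]$ with $\Phi_s\Theta^k\omega\in F_k$ has measure at least $1/2$. By invariance of $\nu$ and Markov's inequality, this has probability at most $4\cdot2^{-\alpha k}$. Every $t$ with $\Phi_t\omega\in A_\alpha$ lies in infinitely many such dyadic intervals. For $d>1-\alpha$, the sum of the $d$th powers of their lengths has finite expectation on bounded time sets. Hence $\dim\{t:\Phi_t\omega\in A_\alpha\}\le1-\alpha$ almost surely under $\nu$.

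Let $A=\Theta^{-2}\bigcap_nA_{\alpha_n}$ with $\alpha_n\uparrow\beta$. Then $A\in\G[0,1/2]$ and $\mu(A)=1$, and $\nu$-almost surely $\dim\{t:\Phi_t\omega\in A\}\le1-\beta$. By Corollary \ref{cor:basic}(c), $\eta_0\in A$ almost surely. The set $\T_A\cap[\delta,1/2-\delta]$ is determined by the increments of $\Pi$ on $[\delta,1-\delta]$, whose law is equivalent to $\nu$. Let $\delta\downarrow0$.
\end{proof}

For the lower bound we combine a last-exit decomposition with the classical method of intersecting with an independent random set \cite{Haw}. Fix $0<d<1-\beta$. Let $\Xi$ be a squared Bessel process of dimension $2d$, and let $Y_t=e^{-t}\,\Xi(e^t-1)$. This is a continuous Markov process, and the Gamma law with shape $d$ and scale $2$ is invariant for it. Write $P_0$ and $P_*$ for its laws started from $0$ and from equilibrium. Under $P_0$, the variable $Y_t$ is Gamma with shape $d$ and scale $2(1-e^{-t})$. Comparing the two densities gives
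\begin{equation}\label{eq:Y}
P_0\le Ct^{-d}P_*\quad\text{on }\sigma(Y_s:s\ge t),\qquad0<t\le1.
\end{equation}

Let $\cN$ be the zero set of $Y$. Under $P_0$ it is a smooth image of the closed range of a $(1-d)$-stable subordinator. By the generalised arcsine law, it meets an interval of length $\delta$ with probability $O(\delta^d)$, locally uniformly in $(0,\infty)$. So $\cN$ almost surely misses any fixed subset of $(0,\infty)$ of dimension less than $d$.

For compact $K\subset\C_0[0,1/2]$, write $\T_K(\omega)=\{t\ge0:\Phi_t\omega|_{[0,1/2]}\in K\}$.

\begin{lemma}\label{lem:return}
For every $\e\in(0,1/4]$,
\[
\lim_{j\to\infty}\ \sup_{K\text{ compact}}\ (\mu\otimes P_0)\Big(0\in\T_K(\omega),\ \ \T_K(\omega)\cap\cN\cap[2^{-j},\e]=\emptyset\Big)=0.
\]
The same holds with the law of $\Pi$ in place of $\mu$.
\end{lemma}

\begin{proof}
Fix $K$, a number $\alpha\in(\beta,1-d)$, and $j$ with $2^{-j}\le\e/2$. The closed sets
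\[
\cU_n=\big\{t\ge0:\operatorname{dist}(\Phi_t\omega|_{[0,1/2]},K)+Y_t\le1/n\big\}
\]
decrease to $\T_K(\omega)\cap\cN$. Call $\tau\in\cU_n$ an \emph{exit} if $\cU_n\cap(\tau,\tau+\e/2]=\emptyset$. For $k>j$, let $D_{n,k}$ be the event that $\cU_n$ has an exit in $[2^{-k},2^{1-k})$.

Under $\nu\otimes P_*$ the exits form a stationary point process whose points are more than $\e/2$ apart. So $D_{n,k}$ has probability at most $2^{1-k}/\e$. This event depends only on the increments of $\omega$ on $[2^{-k},1]$ and on $Y$ after time $2^{-k}$. By \eqref{eq:Y},
\[
(\mu\otimes P_0)\big(D_{n,k},\ Z_k\le2^{\alpha k}\big)\le C\e^{-1}2^{-(1-\alpha-d)k}.
\]

Suppose the event in the statement occurs. By compactness, $\cU_n$ misses $[2^{-j},\e]$ for all large $n$. By continuity, $\cU_n$ contains a right neighbourhood of $0$. Hence $\max(\cU_n\cap[0,\e])$ is an exit in $(0,2^{-j})$, and $\bigcup_{k>j}D_{n,k}$ occurs for all large $n$. By Fatou's lemma, the probability in the statement is at most
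\[
\mu\big(Z_k>2^{\alpha k}\text{ for some }k>j\big)+C\e^{-1}\sum_{k>j}2^{-(1-\alpha-d)k}.
\]
This does not depend on $K$, and it tends to $0$ as $j\to\infty$.

The events involve $\omega$ only on $[0,3/4]$. There the law of $\Pi$ is absolutely continuous with respect to $\mu$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii) Let $K\subset A$ be compact, $0<d<1-\beta$ and $0<\e\le1/4$. By Lemma \ref{lem:return}, almost surely on $\{\eta_0\in K\}$ the set $\T_K\cap(0,\e]$ meets the independent set $\cN$. By Fubini's theorem its dimension is then almost surely at least $d$. Let $d\uparrow1-\beta$ and $\e\downarrow0$ along sequences, and exhaust $A$ up to a null set by countably many compact sets.

(i) Combine (ii) with Proposition \ref{prop:upper}.

(iii) Consider the closed relation
\[
\mathcal R_j=\big\{(\omega,\omega')\in\C_0[0,1]\times\C_0[0,1/2]:\ \omega'=\Phi_t\omega|_{[0,1/2]}\text{ for some }t\in[2^{-j},\e]\big\}.
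\]
By Lemma \ref{lem:return}, there are $\delta_j\to0$ such that for all compact $K$,
\[
\PP(\eta_0\in K)\le\PP\big((\Pi,\omega')\in\mathcal R_j\text{ for some }\omega'\in K\big)+\delta_j.
\]
By inner regularity, this is the hypothesis of Strassen's theorem \cite[Theorem 11]{Str}. It yields a coupling of $\Pi$ with a copy $\widetilde\eta_j$ of $\eta_0$ such that $\PP((\Pi,\widetilde\eta_j)\in\mathcal R_j)\ge1-\delta_j$. Realise all the $\widetilde\eta_j$ with the same $\Pi$, conditionally independently.

Given $m$, almost surely there is a first $j\ge m$ with $(\Pi,\widetilde\eta_j)\in\mathcal R_j$. Let $T_m$ be the least $t\in[2^{-j},\e]$ with $\eta_t=\widetilde\eta_j$. Since $\eta_{T_m}$ always equals one of the $\widetilde\eta_j$, we have $\eta_{T_m}\ll\eta_0$. Also $\PP(\eta_{T_m}\ne\widetilde\eta_m)\le\delta_m$.

Let $T=T_M$, where $M$ is an independent unbounded random integer with $\delta_M<\e$. Then $\eta_T\ll\eta_0$, and the two laws are within $\e$ in total variation. If $\PP(\eta_T\in A)=0$, then $\PP(\eta_0\in A)\le\delta_m$ for infinitely many $m$. So $\eta_0\ll\eta_T$ as well.
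\end{proof}

\section{Appendix}
We first prove the concentration estimate used in Proposition \ref{prop:test}.

\begin{lemma}\label{lem:conc}
Fix $r\in\R$ and $q>p:=\nu(\omega(1)\ge r)$. There are $c,C>0$ such that for all $k$,
\[
\nu\big(\#\{0\le j<k:\Theta^j\omega(1)\ge r\}\ge qk\big)\le Ce^{-ck}.
\]
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_{h_2}(r,1)$. We approximate it by functions of finitely many of the variables $\zeta_i$ from Section \ref{sec:prelim}. Build $h^{(n)}$ in the same way as $h_2$, after setting the increments of $U$ on $[-2^{-2n/3},2^{-2n/3}]$ to zero. Let $\Delta^n$ be the maximum of $h^{(n)}+\cL(\cdot,2^{-n};r,1)$ over $[0,n^3]$ minus its maximum over $[-n^3,0]$. For large $n$ this is a function of $\zeta_{-n},\dots,\zeta_n$. We claim that
\begin{equation}\label{eq:approx}
\PP\big(|\Delta-\Delta^n|>n^{-2}\big)\le Ce^{-n^4}.
\end{equation}

There are three errors to bound. First, comparison with $x=0$ shows that both maxima defining $\Delta$ are attained in $[-n^3,n^3]$ unless $\|h_2\|+\fC\ge cn^3$. This has probability at most $Ce^{-cn^{9/2}}$. Second, $|h_2-h^{(n)}|\le2\sup_{|x|\le2^{-2n/3}}|U(x)|$. Third, for each integer $|i|\le n^3$, apply the shear $(x,t)\mapsto(x-i(1-t),t)$ and the H\"older bound stated after \eqref{eq:shape}. This gives
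\[
\sup_{x\in[i,i+1]}|\cL(x,0;r,1)-\cL(x,2^{-n};r,1)|\le\fC_i\,(n^32^{-n})^{1/4}+Cn^62^{-n},
\]
where each $\fC_i$ has the tail bound in \eqref{eq:shape}. So the second and third errors are each at most $n^{-3}$, except with probability $C\exp(-2^{cn})$. This proves \eqref{eq:approx}.

Let $\Delta_j$ and $\Delta_j^n$ be the same variables after $j$ rescalings \eqref{eq:rescale}. By \eqref{eq:sign}, we must count the $j<k$ with $\Delta_j\le0$. Let $\chi_j^n$ be the indicator of $|\Delta_j^{n+1}-\Delta^n_j|>2n^{-2}$, so that $\E\chi_j^n\le Ce^{-n^4}$. Since $\Delta^n_j\to\Delta_j$ almost surely, for $N\ge3$ we have
\[
\mathbf 1\{\Delta_j\le0\}\le\mathbf 1\{\Delta_j^N\le4/N\}+\sum_{n\ge N}\chi_j^n.
\]
Put $\delta=(q-p)/4$. For large $N$ we have $\PP(\Delta^N\le4/N)<p+\delta$. The variables $\Delta_j^N$ are independent along residue classes modulo $3N$. By Hoeffding's inequality on each class, the first terms sum over $j<k$ to less than $(p+2\delta)k$, except with probability $Ce^{-ck}$.

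The $\chi^n_j$ are independent along residue classes of $j$ modulo $3n$. Apply H\"older's inequality over all $n\ge N$ and all these classes, with exponent $3n^3$ for each class. This is allowed because $\sum_{n\ge N}n^{-2}\le1$. For large $N$ it gives
\[
\E\exp\Big(\sum_{n\ge N}\sum_{j<k}\chi_j^n\Big)\le\exp\Big(Ck\sum_{n\ge N}e^{3n^3-n^4}\Big)\le e^{\delta k}.
\]
So the double sum is less than $2\delta k$ except with probability $e^{-\delta k}$.
\end{proof}

Finally we derive the duality, by passing to the limit from the lattice as in \cite{Bh}.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Put i.i.d.\ mean one exponential weights $\xi_p$ on $\{(x,t)\in\Z^2:x+t\text{ even}\}$, and let $e_\pm=(\pm1,1)$. We use the following facts about stationary last passage percolation \cite{BCS,Sep}. The Busemann function $w$ in the vertical direction satisfies
\[
w(p)=\xi_p+\max_\pm w(p+e_\pm),\qquad -w(p)=\widetilde\xi_p+\max_\pm\big(-w(p-e_\pm)\big),
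\]
where the second equation defines $\widetilde\xi$. By the Burke property, the $\widetilde\xi_p$ are again i.i.d.\ mean one exponentials. On a horizontal line, the increments of $w$ form a centred random walk. This walk is independent of the $\xi_p$ below the line, and it is independent of the $\widetilde\xi_p$ above the line. Following the maximising steps in the two recursions produces upward and downward paths, and both move by $O(n^{2/3})$ in probability over $n$ steps.

The upward step from $p$ and the downward step from $p+(0,2)$ select opposite members of $\{p+e_+,p+e_-\}$. Therefore, once the downward paths are lowered by one unit, they never cross the upward paths.

Under KPZ scaling, the last passage values for $\xi$ and for $\widetilde\xi$ each converge in law to a directed landscape, uniformly on compact sets \cite{DV}. The walks converge to rate two Brownian motions. Take a joint subsequential limit $(\cL,\widetilde\cL,(W_t))$, with $t\ge0$ rational. The independence statements pass to the limit. The position of a path on a given line maximises the lattice version of one of the two variational problems in the theorem. These positions are tight, and for fixed $x,y',s$ the limiting problems have unique maximisers. So the positions converge to those maximisers.

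It follows that \eqref{eq:bus} holds in the limit. Since $W_t$ is a Brownian motion independent of $\cL$ on $[0,t]$, the pair $(\cL,(W_t))$ has the law of a landscape with its Busemann functions. It also follows that $(x-x')(y-y')\ge0$ for all rational $x,y'$.

Suppose the inequality failed for some real $x,y'$, say with $x<x'$ and $y>y'$. Choose rationals $q\in(x,x')$ and $q'\in(y',y)$. By monotonicity of maximisers, the unique maximiser associated with $q$ is at least $y>q'$, and the one associated with $q'$ is at least $x'>q$. This contradicts the rational case. The other ordering is symmetric.
\end{proof}

\end{document}
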